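\documentclass[envcountsect]{llncs}
\usepackage{amsfonts, amsmath, amssymb}

\newcommand{\defin}[1]{\emph{\textbf{#1}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Baire}{\mathcal{N}}
\newcommand{\Po}{\mathcal{P}(\omega)}
\newcommand{\up}{{\uparrow}}
\newcommand{\res}[1]{{\upharpoonright_{#1}}}

\title{A short proof of the characterization of effective quasi-Polish spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Hoyrup, Rojas, Selivanov and Stull characterized the computable effectively open images of the Baire space as the non-empty computably overt $\Pi^0_2$-subsets of the Scott domain. We give a short self-contained proof, in which the harder direction comes down to one explicit $\Pi^0_2$ formula for the image. We also show that a two-point space suffices for their separation of this class from the right-c.e.\ quasi-metric spaces.
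\end{abstract}

\section{Introduction}\label{sec_intro}

Quasi-Polish spaces \cite{br} provide a common setting for the descriptive set theory of Polish spaces and of $\omega$-continuous domains. Up to homeomorphism they are the $\boldsymbol{\Pi}^0_2$-subsets of the Scott domain $\Po$, and the non-empty ones are the $T_0$-spaces that are continuous open images of the Baire space $\Baire$. Effective versions of these two descriptions were proposed in \cite{kk17} and \cite{s15}, respectively.

The main theorem of Hoyrup, Rojas, Selivanov and Stull \cite[Theorem~4.1]{hrss} says that the two effective versions agree once computable overtness is added to the first, and that the property can also be read off the domain of the standard representation. De Brecht, Pauly and Schr\"oder \cite{bps} independently obtained the result in the language of represented spaces.

In both papers, most of the work goes into showing that an open image is $\Pi^0_2$. In \cite{hrss}, a theorem on computable points in overt $\Pi^0_2$-sets \cite{ho17} is applied, in uniformly relativized form, to the fibres of the map. This gives an algorithm that lifts names of points, from which the set of names is seen to be $\Pi^0_2$. A Baire category argument in the fibres of the representation then carries this bound from names to points. In \cite[Theorem~11]{bps}, a transitive relation is built from finite sets of strings, and its rounded ideals are identified with the points of the space. Ideal presentations are developed further in \cite{br20,bks}; the direct construction in \cite[Theorem~3]{br20} starts from a set already known to be $\Pi^0_2$.

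In this paper we replace these arguments by one formula, condition~\eqref{eq_star} below, which defines the image inside $\Po$ and is checked in a few lines. The whole theorem then follows from a cycle of three implications, with no selection theorem, Baire category theorem or ideal presentation. Of the other two implications, one is immediate. The other uses the tree construction of \cite[Lemma~3.2]{hrss} and \cite[Section~4.1]{bps}, which we give in full.

The idea of following a point $x$ through the strings whose cylinders contain a preimage of $x$ is not new. It comes from the classical treatment of open surjections \cite[Section~7]{br} and is present in both \cite{hrss} and \cite{bps}. Working with explicit $\boldsymbol{\Pi}^0_2$ definitions is the approach of Chen \cite{chen} to the classical theory. Our contribution is the observation that comparing $x$ with the finite outputs of the map gives a single condition that is already effective and applies to all $x\in\Po$.

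Section~\ref{sec_prel} fixes the definitions. Section~\ref{sec_pi2} proves the three implications and Section~\ref{sec_qp} deduces the characterization. Sections~\ref{sec_qm} and~\ref{sec_sep} give a short proof of the other principal result of \cite{hrss}, that an effective quasi-Polish space need not have a right-c.e.\ quasi-metric presentation.

\section{Preliminaries}\label{sec_prel}

We use the notions of \cite{hrss}.

\begin{definition}
Let $X$ be a $T_0$-space with a numbered basis $(B_i)_{i\in\N}$. Its \defin{effective open sets} are the unions $\bigcup_{i\in W}B_i$ with $W$ computably enumerable (c.e.). We call $X$ an \defin{effective topological space} if $B_i\cap B_j$ is effective open, uniformly in $i,j$.
\end{definition}

A map between such spaces is \defin{computable} if preimages of basic open sets are uniformly effective open, and \defin{effectively open} if images of basic open sets are. A subspace $A$ carries the basis $(A\cap B_i)_{i\in\N}$. A set $A\subseteq X$ is \defin{computably overt} if the relation $A\cap B_i\neq\emptyset$ is c.e.\ in $i$. It is a \defin{$\Pi^0_2$-set} if
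\[
A=\{x\in X:\forall n\,(x\in U_n\Rightarrow x\in V_n)\}
\]
for some uniformly effective open sets $U_n,V_n$.

The Baire space $\Baire=\N^\N$ has the basis of cylinders $[\sigma]=\{p:\sigma\prec p\}$, where $\sigma\in\N^*$ and $\prec$ is the proper prefix relation. We write $\varepsilon$ for the empty string and $p\res{k}$ for the prefix of $p$ of length $k$. The space $\Po$ of subsets of $\N$ has the basis $\up F=\{x:F\subseteq x\}$. Here and below, $F$ ranges over finite subsets of $\N$, given as lists.

For a string $\sigma$, let $c(\sigma)=\{n:n+1\text{ occurs in }\sigma\}$. The enumeration representation $\rho:\Baire\to\Po$ is the computable map $\rho(p)=\bigcup_k c(p\res{k})$. We have $\rho([\sigma])=\up c(\sigma)$, and so, for every $A\subseteq\Po$,
\begin{equation}\label{eq_rho}
\rho\bigl(\rho^{-1}(A)\cap[\sigma]\bigr)=A\cap\up c(\sigma).
\end{equation}

The \defin{canonical embedding} $e:X\to\Po$ of an effective topological space is given by $e(x)=\{n:x\in B_n\}$. It is injective because $X$ is $T_0$, and it satisfies
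\[
e^{-1}(\up F)=\bigcap_{n\in F}B_n,\qquad e(B_n)=e(X)\cap\up\{n\}.
\]
Hence it is a \defin{computable homeomorphism} onto $e(X)$, that is, a computable bijection with computable inverse. The \defin{standard representation} of $X$ is $\rho_X=e^{-1}\circ\rho$, with domain $\rho^{-1}(e(X))$.

\section{Results on $\Pi^0_2$-sets}\label{sec_pi2}

In this section $A$ is an arbitrary subspace of $\Po$. The first lemma is the new step.

\begin{lemma}\label{lem_image}
If there is a computable effectively open surjection $f:\Baire\to A$, then $A$ is a computably overt $\Pi^0_2$-subset of $\Po$.
\end{lemma}
\begin{proof}
Since $f$ is computable, an algorithm enumerates $f(p)$ while reading $p$ from left to right, at most one symbol per step. Let $\varphi(\tau)$ be the finite set it enumerates in $|\tau|$ steps on input $\tau$. Then $\varphi$ is computable, and $f(p)$ is the increasing union of the sets $\varphi(p\res{k})$. In particular, $\up F$ meets $A$ iff $F\subseteq\varphi(\tau)$ for some $\tau$, so $A$ is computably overt.

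Since $f$ is effectively open, $f([\sigma])=A\cap U_\sigma$ for some uniformly effective open sets $U_\sigma\subseteq\Po$. Since $f$ is onto, we may take $U_\varepsilon=\Po$. We claim that a point $x\in\Po$ belongs to $A$ iff, for all $\sigma$ and $F$,
\begin{equation}\label{eq_star}\tag{$*$}
x\in U_\sigma\ \wedge\ F\subseteq x
\quad\Longrightarrow\quad
\exists\tau\succ\sigma\ \bigl(x\in U_\tau\ \wedge\ F\subseteq\varphi(\tau)\subseteq x\bigr).
\end{equation}
Each side of \eqref{eq_star} defines an effective open set of points $x$, uniformly in $\sigma$ and $F$, so the claim implies that $A$ is $\Pi^0_2$.

Let $x\in A$ satisfy the left side. Then $x=f(p)$ for some $p\in[\sigma]$, and every sufficiently long prefix $\tau$ of $p$ witnesses the right side.

Conversely, let $x$ satisfy \eqref{eq_star} for all $\sigma$ and $F$. Start from $\sigma_0=\varepsilon$. Given $\sigma_n$ with $x\in U_{\sigma_n}$, use \eqref{eq_star} to choose $\sigma_{n+1}\succ\sigma_n$ with $x\in U_{\sigma_{n+1}}$ and
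\[
x\cap\{0,\dots,n\}\subseteq\varphi(\sigma_{n+1})\subseteq x.
\]
Then $p=\bigcup_n\sigma_n\in\Baire$ satisfies $f(p)=\bigcup_n\varphi(\sigma_{n+1})=x$, so $x\in A$.
\qed
\end{proof}

The sequence $(\sigma_n)$ serves only to verify the formula, so it need not be computed from a name of $x$. This is why no effective selection is required. Nothing is assumed about $U_\sigma\setminus A$ for $\sigma\neq\varepsilon$.

\begin{lemma}\label{lem_names}
If $A$ is a computably overt $\Pi^0_2$-subset of $\Po$, then $\rho^{-1}(A)$ is a computably overt $\Pi^0_2$-subset of $\Baire$.
\end{lemma}
\begin{proof}
As $\rho$ is computable, a $\Pi^0_2$ definition of $A$ pulls back to one of $\rho^{-1}(A)$. By \eqref{eq_rho}, $[\sigma]$ meets $\rho^{-1}(A)$ iff $\up c(\sigma)$ meets $A$, which is c.e.\ in $\sigma$.
\qed
\end{proof}

We close the cycle with the tree construction of \cite{hrss,bps}.

\begin{lemma}\label{lem_tree}
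If $D=\rho^{-1}(A)$ is a non-empty computably overt $\Pi^0_2$-subset of $\Baire$, then there is a computable effectively open surjection $f:\Baire\to A$.
\end{lemma}
\begin{proof}
As usual in $\Baire$, we can write $D=\bigcap_n G_n$ with $G_n$ uniformly effective open. (Replace each condition $q\in U\Rightarrow q\in V$ by the conditions $q\in(\Baire\setminus U^t)\cup V$ for $t\in\N$, where $U^t$ is the finite union of cylinders enumerated into $U$ by stage $t$.) Write $G_n=\bigcup_{v\in T_n}[v]$, where the sets $T_n\subseteq\N^*$ are uniformly c.e.\ and closed under extension.

We compute strings $u_\sigma$ whose cylinders meet $D$. Put $u_\varepsilon=\varepsilon$. Given $u_\sigma$, let $(u_{\sigma i})_{i\in\N}$ list, possibly with repetitions, the c.e.\ set
\[
E_\sigma=\{v\in T_{|\sigma|}:u_\sigma\prec v\text{ and }[v]\cap D\neq\emptyset\}.
\]
Every $q\in D\cap[u_\sigma]$ has a prefix in $E_\sigma$. In particular $E_\sigma\neq\emptyset$, so the listing can be computed uniformly in $\sigma$.

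Let $g(p)=\bigcup_n u_{p\res{n}}$. This is a computable map from $\Baire$ to $\Baire$, and
\[
g([\sigma])=D\cap[u_\sigma].
\]
Indeed, if $p\in[\sigma]$ then $g(p)$ extends $u_\sigma$ and has a prefix in every $T_n$. Conversely, let $q\in D\cap[u_\sigma]$. Whenever $u_\tau\prec q$, there is $i$ with $u_{\tau i}\prec q$. Iterating from $\tau=\sigma$ gives $p\in[\sigma]$ with $g(p)=q$.

By \eqref{eq_rho}, the computable map $f=\rho\circ g$ satisfies $f([\sigma])=A\cap\up c(u_\sigma)$. So its image is $A$ (take $\sigma=\varepsilon$), and $f:\Baire\to A$ is effectively open.
\qed
\end{proof}

\section{Effective quasi-Polish spaces}\label{sec_qp}

We keep the terminology of \cite{hrss}. The same spaces are called computable quasi-Polish in \cite{bps}, while \cite{bks} uses ``effective quasi-Polish'' for the larger class in which overtness is not required.

\begin{definition}
An effective topological space $X$ is \defin{effective quasi-Polish} if it is empty or there is a computable effectively open surjection $\Baire\to X$.
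\end{definition}

\begin{theorem}[{\cite[Theorem~4.1]{hrss}}]\label{thm_char}
For every effective topological space $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is effective quasi-Polish,
\item $e(X)$ is a computably overt $\Pi^0_2$-subset of $\Po$,
\item the domain of $\rho_X$ is a computably overt $\Pi^0_2$-subset of $\Baire$.
\end{enumerate}
\end{theorem}
\begin{proof}
All three statements hold if $X$ is empty. Otherwise let $A=e(X)$. The map $e:X\to A$ is a computable homeomorphism and the domain of $\rho_X$ is $\rho^{-1}(A)$. So Lemmas~\ref{lem_image}, \ref{lem_names} and~\ref{lem_tree} give $1\Rightarrow2$, $2\Rightarrow3$ and $3\Rightarrow1$, respectively.
\qed
\end{proof}

\section{Effective quasi-metric spaces}\label{sec_qm}

A quasi-metric is a function $d:X\times X\to[0,\infty)$ that obeys the triangle inequality and for which $d(x,y)=d(y,x)=0$ holds exactly when $x=y$. Its symmetrization $\hat d(x,y)=\max(d(x,y),d(y,x))$ is a metric.

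\begin{definition}[\cite{hrss}]
A \defin{right-c.e.\ quasi-metric space} is a quasi-metric space $(X,d)$ together with a $\hat d$-dense sequence $(s_i)_{i\in\N}$ for which the relation $d(s_i,s_j)<r$ is c.e.\ in $i,j\in\N$ and $r\in\mathbb{Q}$. Its numbered basis consists of the balls $B(s_i,r)=\{x:d(s_i,x)<r\}$ with $r$ a positive rational.
\end{definition}

This includes the computable quasi-metric spaces, where the numbers $d(s_i,s_j)$ are uniformly computable. Completeness is not assumed.

A point $x$ of an effective topological space is \defin{computable} if $\{i:x\in B_i\}$ is c.e. It follows directly from the definitions that computable maps send computable points to computable points, and that a point of a subspace of $\Po$ is computable iff it is a c.e.\ set.

\begin{proposition}\label{prop_finite}
In a finite right-c.e.\ quasi-metric space, every point is computable.
\end{proposition}
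\begin{proof}
A finite metric space has no proper dense subset, so every point is some $s_j$. The relation $s_j\in B(s_i,r)$ is c.e.\ by definition.
\qed
\end{proof}

\section{Separation}\label{sec_sep}

In \cite[Section~6]{hrss}, effective quasi-Polish spaces are separated from right-c.e.\ quasi-metric spaces through a classification of the intervals $[\alpha,1]$, with the topology of the lower reals, according to the computability of $\alpha$. We do not reprove that classification. For the separation itself, two points are enough. (Two-point spaces are used in \cite{nppv} to separate other notions of computable topology.)

\begin{theorem}\label{thm_sep}
Let $K$ be the halting set. The subspace $A=\{\N\setminus K,\ \N\}$ of $\Po$ is effective quasi-Polish, but is not computably homeomorphic to any right-c.e.\ quasi-metric space.
\end{theorem}
\begin{proof}
Every $\up F$ contains the point $\N$, so $A$ is computably overt. A set $x$ belongs to $A$ iff, for all $n$ and $m$,
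\[
n\in K\cup x\qquad\text{and}\qquad (n\in K\cap x\ \Rightarrow\ m\in x).
\]
As $K$ is c.e., this is a $\Pi^0_2$ definition. By Lemmas~\ref{lem_names} and~\ref{lem_tree}, $A$ is effective quasi-Polish. Its point $\N\setminus K$ is not c.e., so the second assertion follows from Proposition~\ref{prop_finite}.
\qed
\end{proof}

\section{Discussion and open questions}\label{sec_disc}

The three lemmas are uniform in indices and relativize to any oracle. They therefore also give the classical equivalence recalled in the introduction, for countably based $T_0$-spaces.

Formula~\eqref{eq_star} adapts to a computable effectively open surjection $f:D\to A$ whose domain is any $\Pi^0_2$-subset of $\Baire$, overt or not. Choose $\varphi$ as before, choose $U_\sigma$ with $f(D\cap[\sigma])=A\cap U_\sigma$ and $U_\varepsilon=\Po$, and choose $T_n$ for $D$ as in the proof of Lemma~\ref{lem_tree}. For each $n$, impose \eqref{eq_star} with the extra requirement $\tau\in T_n$. All sufficiently long prefixes of a point of $D$ meet this requirement, and using it at step $n$ of the converse puts $p$ in $D$. Hence $A$ is again $\Pi^0_2$. In particular, if $\rho^{-1}(A)$ is $\Pi^0_2$ then so is $A$. This is the step that the proof of Theorem~\ref{thm_char} in \cite{hrss} obtains by Baire category.

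The space of Theorem~\ref{thm_sep} is homeomorphic to the Sierpi\'nski space, so the obstruction lies entirely in the numbering of its basis. The example does not settle whether every non-empty effective quasi-Polish space is homeomorphic, by a map that need not be computable, to a complete right-c.e.\ quasi-metric space.

\end{document}
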